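\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\step}[1]{\medskip\noindent{\bf #1.}\quad}
\newcommand{\dt}{\partial_t}
\newcommand{\dn}{\partial_{\boldsymbol n}}
\newcommand{\R}{\mathbb R}
\newcommand{\ph}{\varphi}
\newcommand{\tht}{\vartheta}
\newcommand{\eps}{\varepsilon}
\newcommand{\HH}{\mathcal H}
\newcommand{\CC}{\mathcal C}
\newcommand{\MM}{\mathcal M}
\newcommand{\DD}{\mathbb D}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\dive}{div}

\title{Exact controllability of a multi-species\\ Cahn--Hilliard--Keller--Segel tumor growth model:\\ a necessary and sufficient condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

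\begin{document}
\maketitle

\begin{abstract}
\noindent
We ask whether a single drug, which acts only on the vasculature and only in a small region, can bring all the components of a Cahn--Hilliard--Keller--Segel tumor model exactly onto a prescribed evolution. We solve the local problem completely for analytic data in up to three dimensions, the logarithmic potential included. If the proliferation function is not affine, every spatially heterogeneous trajectory is locally exactly controllable from every space-time set of positive measure, with a dose proportional to the initial error. A spatially homogeneous trajectory is locally exactly controllable if and only if it meets an inflection point of the proliferation function. In that case the required dose is a fractional power of the initial error, and we determine the exponent. No trajectory is controllable if the proliferation function is affine.

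\medskip\noindent
{\bf AMS (MOS) Subject Classification:} 93B05, 93B07, 35K52, 35K55, 92C17.
\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^d$, $d\le3$, be a bounded domain with boundary $\Gamma$, and let $T>0$. This paper is concerned with the control system
\begin{alignat}{2}
&\dt\ph-\Delta\mu+\chi_\ph\Delta n=-m\ph+h(\ph),\qquad \mu=-\Delta\ph+F'(\ph)\quad&&\text{in }Q:=\Omega\times(0,T),\label{s1}\\
&\dt a-\Delta a+\chi_a\dive(a\nabla\sigma)=a-a^2+u&&\text{in }Q,\label{s2}\\
&\dt n-\Delta n=c_\ph\ph+c_nn+c_\sigma\sigma+c_0&&\text{in }Q,\label{s3}\\
&\dt\sigma-\Delta\sigma=1-\sigma+a(\chi_a-\sigma)&&\text{in }Q,\label{s4}\\
&\dn\ph=\dn\mu=\dn a=\dn n=\dn\sigma=0&&\text{on }\Gamma\times(0,T).\label{s5}
\end{alignat}
Here $\ph$ is the tumor fraction, $\mu$ its chemical potential, $a$ the newly formed vasculature, $n$ a nutrient and $\sigma$ a signal. The function $h$ describes proliferation, and $u$ is the dose of a drug. Typical potentials are
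\[
F_{\rm reg}(r)=\tfrac{c_1}4r^2(1-r)^2,\qquad F_{\rm log}(r)=r\ln r+(1-r)\ln(1-r)+c_2r(1-r).
\]
The model goes back to \cite{AGL} and was analyzed in \cite{AS}. In the above form it is taken from Colli, Gilardi, Signori and Sprekels \cite{CGSS}; our $c_\ph$ is the sum $\chi_\ph+c_\ph$ of their variational formulation. They prove well-posedness in the plane, the existence of doses $0\le u\le u_{\max}$ that minimize the distance of $\ph$ from a clinical target, and first-order necessary conditions.

Optimality conditions do not tell whether the target can be attained. This is the question we address, and two features make it delicate. First, the drug reaches the tumor only through the chain
\[
u\longrightarrow a\longrightarrow\sigma\longrightarrow n\longrightarrow\ph ,
\]
which links parabolic equations of different orders and contains second-order couplings. Second, the last link is the term $\Delta n$, which moves tumor cells but does not create or remove any. The tumor mass can be changed only by moving cells to places where they proliferate at a different rate.

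We show that this mechanism decides the problem. To each trajectory we attach an explicit order $\kappa\in\{1,2,3,5,7,\dots\}\cup\{\infty\}$. The trajectory is locally exactly controllable if and only if $\kappa<\infty$, and an initial error of size $\eta$ is then removed by a change of the dose of size $\eta^{1/\kappa}$. For logistic proliferation, for example, the controllable tumors are precisely those that are not spatially uniform.

The control theory of Cahn--Hilliard tumor models has mostly dealt with optimal control, see \cite{CGRS,CRW,CGSS} and their references. In \cite{CGMR} a target is reached in finite time, by a feedback that acts directly in a viscous Cahn--Hilliard equation. Controllability at finitely many observation points is studied in \cite{DG}. Null controllability of a scalar fourth-order equation in several dimensions is proved in \cite{GK}. For couplings of one fourth-order and one second-order equation we refer to \cite{BDMM,CMP,Ka}, and for two-component chemotaxis systems to \cite{CG,GZ,TZ}. We are not aware of an exact controllability result for a Cahn--Hilliard tumor model with an indirect control, or of a characterization of the controllable trajectories of such a model.

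Several ideas used below are due to others. Observability from measurable sets by analyticity and propagation of smallness was developed in \cite{AE,EMZ}, on the basis of \cite{Ve}. Escauriaza, Montaner and Zhang \cite{EMZ} treat time-dependent coefficients, for equations of a single order with Dirichlet conditions. We obtain the corresponding estimate for our mixed-order Neumann system by adding variables, in the spirit of the classical reductions of Agmon and of Landis and Oleinik. Our time iteration descends from \cite{LR}; see \cite{PW} for the use of density points and \cite{LTT} for nonlinear terms. Recovering a lost direction by higher-order terms is the power series method of \cite{CC}. The role of parity and of explicit compactly supported trajectories for parabolic systems appears in \cite{CGR}, see also \cite{LBT}, and quadratic obstructions are studied in \cite{BM}.

The results are stated in Section~\ref{sec2}. Section~\ref{sec3} collects stability and analyticity properties of the state system, and Section~\ref{sec4} contains the main estimate for the adjoint system. Heterogeneous and homogeneous trajectories are controlled in Sections~\ref{sec5} and~\ref{sec6}. The necessity of our condition is proved in Section~\ref{sec7}.

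\section{Statement of the problem and results}\label{sec2}

We write $H=L^2(\Omega)$, $\|\cdot\|$ for the norm in any power of $H$, $\|\cdot\|_\infty$ for the norm of $L^\infty(Q)$, and $\ov v$ for the mean value of $v$ over $\Omega$. Our assumptions are:
\begin{align}
&\Omega\text{ is bounded and connected, and $\Gamma$ is real analytic};\label{h1}\\
&F,h\text{ are real analytic on an open interval }I;\label{h2}\\
&m,c_\ph,c_n,c_0\in\R,\qquad \chi_\ph\ne0,\qquad c_\sigma\neq0,\qquad \chi_a\in(0,1).\label{h3}
\end{align}
If $\chi_\ph c_\sigma=0$, the drug has no effect on the tumor. We set $g(r):=h(r)-mr$.

Let $A=1-\Delta$ with Neumann conditions, and let $H_s=D(A^{s/2})\subset H^s(\Omega)$. For the state $y=(\ph,a,n,\sigma)$ we use
\[
\HH:=H\times H\times H_1\times H_1,\qquad \Lambda:={\rm diag}(A^2,A,A,A),
\]
\[
X:=D(\Lambda^{3/4})=H_3\times H_{3/2}\times H_{5/2}\times H_{5/2}.
\]
The operator $\Lambda$ is positive and selfadjoint in $\HH$. The system \eqref{s1}--\eqref{s5} reads
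\begin{equation}\label{abs}
y'+\Lambda y=\mathcal N(y)+(0,u,0,0).
\end{equation}
The map $\mathcal N$ is analytic from the open set $X_I:=\{y\in X:\ph(\ov\Omega)\subset I\}$ into $\HH$. Indeed, $H^2(\Omega)$ is an algebra, and the embeddings $H^{1/2}\subset L^3$, $H^1\subset L^6$ show that $\nabla a\cdot\nabla\sigma+a\Delta\sigma\in H$ and $a\sigma\in H_1$. Hence, for $u\in L^\infty(Q)$ and $y(0)\in X_I$, there is a unique maximal mild solution, continuous with values in $X_I$ \cite[Ch.~3]{He}. It belongs to $H^1(0,t;\HH)\cap L^2(0,t;D(\Lambda))$ on every compact interval $[0,t]$ of existence.

By a \emph{trajectory} we mean a solution $y^*=(\ph^*,a^*,n^*,\sigma^*)\in C^0([0,T];X_I)$ whose dose satisfies
\begin{equation}\label{h4}
u^*\in L^\infty(Q)\ \text{ is real analytic on }\ov\Omega\times(0,T).
\end{equation}
Constant doses are the basic example. The trajectory is \emph{homogeneous} if $\nabla\ph^*\equiv0$, and \emph{heterogeneous} otherwise. In the first case $\ph^*$ solves the ordinary differential equation $(\ph^*)'=g(\ph^*)$, so it is constant or its derivative never vanishes. The \emph{order} $\kappa$ of $y^*$ is defined as follows:
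\begin{itemize}
\item $\kappa=1$ if $y^*$ is heterogeneous and $h$ is not affine;
\item $\kappa=2$ if $y^*$ is homogeneous and $t\mapsto h''(\ph^*(t))$ takes both signs in $(0,T)$;
\item $\kappa=k$ if $\ph^*$ is constant in $Q$ and the least $k\ge2$ with $h^{(k)}(\ph^*)\ne0$ exists and is odd;
\item $\kappa=\infty$ in all other cases.
\end{itemize}
Thus a homogeneous trajectory has finite order exactly when $\ph^*(t)$ is an inflection point of $h$ (a point where $h''$ changes sign) for some $t\in(0,T)$.

Let $D\subset Q$ be measurable. We say that $v\in L^\infty(Q)$ \emph{steers $y_0$ to $y^*$ from $D$} if $v=0$ outside $D$ and the solution with $y(0)=y_0$ and $u=u^*+v$ exists on $[0,T]$ and satisfies
\[
y(T)=y^*(T).
\]
The trajectory is \emph{locally exactly controllable from $D$} if for every $\eps>0$ there is $\delta>0$ such that every $y_0$ with $\|y_0-y^*(0)\|_X\le\delta$ is steered to $y^*$ from $D$ by some $v$ with $\|v\|_\infty\le\eps$.

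\begin{theorem}\label{thm1}
Assume \eqref{h1}--\eqref{h3}, and let $y^*$ be a trajectory of finite order $\kappa$. If $\kappa=1$, let $D\subset Q$ be any set of positive measure. If $\kappa\ge2$, let $D=\omega\times(0,T)$ with any nonempty open set $\omega\subset\Omega$. Then there are $\delta,K>0$ such that every $y_0$ with $\|y_0-y^*(0)\|_X\le\delta$ is steered to $y^*$ from $D$ by a control satisfying
\begin{equation}\label{cost}
\|v\|_\infty\le K\,\|y_0-y^*(0)\|_X^{1/\kappa}.
\end{equation}
\end{theorem}

\begin{theorem}\label{thm2}
Assume \eqref{h1}--\eqref{h3}, and let $y^*$ be a trajectory of order $\kappa$.
\begin{itemize}
\item[\rm(i)] If $\kappa=\infty$, then $y^*$ is not locally exactly controllable, even from $Q$.
\item[\rm(ii)] If $2\le\kappa<\infty$, there is $c>0$ such that, for all small $\eta>0$, every control steering $y^*(0)+(\eta,0,0,0)$ to $y^*$ from $Q$ satisfies $\|v\|_\infty\ge c\,\eta^{1/\kappa}$.
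\end{itemize}
\end{theorem}

\begin{remark}
If $h$ is not affine, every trajectory with nonconstant $\ph^*(0)$ has order one. In particular, every steady state with an analytic dose and nonconstant $\ph^*$, stable or not, can be reached from all nearby states in an arbitrarily short time. For $m=1$ and the sigmoid $h(r)=\frac12+\frac14\tanh(r-\frac12)$, the uniform tumor $\ph^*=\frac12$ has order three.
\end{remark}

\begin{remark}
Suppose that $0\le u^*\le u_{\max}$ in $Q$, and that $c\le u^*\le u_{\max}-c$ in $D$ for some $c>0$. Then, for small $\delta$, the dose $u^*+v$ obeys the constraints of \cite{CGSS}. So the terminal tracking error for the target $\ph^*(T)$ vanishes at an admissible control.
\end{remark}

\begin{remark}
The results are local: we make no claim for data far from $y^*(0)$. For $F_{\rm log}$, a trajectory is by definition separated from the pure phases. We do not address the open question of whether all three-dimensional solutions remain separated.
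\end{remark}

We now state the two known results on which we rely. The first is analytic regularity for elliptic boundary value problems; see \cite[\S\S6.6--6.8]{Mo} and, for the estimate in the linear case, \cite[Ch.~2]{CDN}. Let $G'\Subset G$ be bounded open subsets of some $\R^N$, and consider
\begin{equation}\label{ell}
(\Delta+E_i)U_i+\sum_{j<i}M_{ij}U_j=\Phi_i(x,\zeta,U,\nabla_{x,\zeta}U)\ \text{ in }\Omega\times G,\qquad \dn U=0\ \text{ on }\Gamma\times G,
\end{equation}
for finitely many complex-valued $U_i$. Here $E_i=\sum e^i_{jl}\partial_{\zeta_j}\partial_{\zeta_l}$, with constant real positive definite matrices $(e^i_{jl})$, and the $M_{ij}$ are linear second-order operators with analytic coefficients. The principal part is triangular. Hence \eqref{ell} is elliptic and the boundary conditions are complementing.

\begin{proposition}\label{morrey}
{\rm(a)} If $\Phi$ is analytic, every solution of \eqref{ell} that is smooth on $\ov\Omega\times G$ is analytic on $\ov\Omega\times G$.

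{\rm(b)} Let $\Phi$ be linear in $(U,\nabla U)$, and let the derivatives of order $\gamma$ of all coefficients be bounded by $M^{|\gamma|+1}|\gamma|!$. Then every solution in $H^2(\Omega\times G)$ satisfies
\[
|\partial^\gamma U|\le C^{|\gamma|+1}|\gamma|!\,\|U\|_{L^2(\Omega\times G)}\quad\text{on }\ov\Omega\times G'\text{ for all }\gamma,
\]
where $C$ depends only on $\Omega$, $G$, $G'$, $M$, the $E_i$ and the number of equations.
\end{proposition}

The second is propagation of smallness. Let $\CC:=\ov\Omega\times[\frac38,\frac58]$.

\begin{proposition}\label{vess}
Let $C_0,c>0$. There are $C>0$ and $\theta\in(0,1)$ such that, whenever $|\partial^\gamma f|\le NC_0^{|\gamma|}|\gamma|!$ on $\CC$ for all $\gamma$ and $E\subset\CC$ has measure at least $c$,
\[
\|f\|_{C^2(\CC)}\le CN^{1-\theta}\|f\|_{L^1(E)}^\theta .
\]
\end{proposition}

For a ball and the $C^0$ norm this is Vessella's theorem \cite{Ve}, see also \cite{AE} and \cite[Lemma~1]{EMZ}. The above form follows by extending $f$ to a fixed neighborhood of $\CC$ through its Taylor series, using a finite chain of balls, and interpolating between $C^0$ and $C^3$.

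From now on, $c$ and $C$ denote positive constants that may depend on the structure, on $y^*$ and on $D$, and may change from line to line. They never depend on the perturbations or on the position $s$ and the length $\tau\le1$ of the time intervals under consideration. Constants and powers of $1/\tau$ will be absorbed in factors $e^{C/\tau}$.

\section{Stability and analyticity}\label{sec3}

\begin{lemma}\label{ana}
Every trajectory is real analytic on $\ov\Omega\times(0,T)$.
\end{lemma}

\begin{proof}
By \eqref{h4} and \cite[\S3.4]{He}, $y^*$ is analytic from $(0,T)$ into $X$. So it extends holomorphically to a disc $G\subset\mathbb C$ around any given $t_0\in(0,T)$. By \eqref{abs}, the extension is holomorphic with values in $D(\Lambda)$.

Put $U=(\ph^*,\Delta\ph^*,a^*,n^*,\sigma^*)$. In \eqref{s1} and \eqref{s2}, replace $\Delta n^*$ and $\Delta\sigma^*$ by their expressions from \eqref{s3} and \eqref{s4}. This gives a system
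\[
\Delta U=\Phi(x,t,U,\nabla U,\dt U),\qquad \dn U=0,
\]
with $\Phi$ analytic. Elliptic regularity shows inductively that $U$ is holomorphic with values in every $H^k(\Omega)$. Since $U$ is harmonic in $({\rm Re}\,t,{\rm Im}\,t)$, we may add the Laplacian in these two variables to the left-hand side. Proposition~\ref{morrey}(a) concludes the proof.
\end{proof}

We write $y=y^*+e$, with $e=(\psi,\alpha,\nu,\xi)$, and set
\[
f:=F''(\ph^*),\qquad\beta:=g'(\ph^*).
\]
The linearized system is
\begin{equation}\label{lin}
\begin{aligned}
&\dt\psi+\Delta^2\psi=\Delta(f\psi)-\chi_\ph\Delta\nu+\beta\psi,\\
&\dt\alpha-\Delta\alpha=-\chi_a\dive(\alpha\nabla\sigma^*+a^*\nabla\xi)+(1-2a^*)\alpha+v,\\
&\dt\nu-\Delta\nu=c_\ph\psi+c_n\nu+c_\sigma\xi,\\
&\dt\xi-\Delta\xi=-(1+a^*)\xi+(\chi_a-\sigma^*)\alpha,
\end{aligned}
\end{equation}
with Neumann conditions for $\psi,\Delta\psi,\alpha,\nu,\xi$. Let $L_{t,s}(e_0,v)$ be the value at time $t$ of the solution of \eqref{lin} with $e(s)=e_0$. Let $S_{t,s}(e_0,v)$ be the corresponding value of $y-y^*$ for the nonlinear system with dose $u^*+v$.

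\begin{lemma}\label{stab}
There is $\delta_0>0$ such that, if $r:=\|e_0\|_X+\|v\|_\infty\le\delta_0$, then $S_{t,s}(e_0,v)$ is defined for $0\le s\le t\le T$, and
\begin{align}
&\|S_{t,s}(e_0,v)\|_X+\|L_{t,s}(e_0,v)\|_X\le Cr,\qquad \|S_{t,s}(e_0,v)-L_{t,s}(e_0,v)\|_X\le Cr^2,\label{st1}\\
&\|S_{t,s}(e_0,v)-S_{t,s}(0,v)-L_{t,s}(e_0,0)\|_X\le Cr\|e_0\|_X.\label{st2}
\end{align}
Moreover, if $s<t$ lie in a fixed compact subinterval of $(0,T)$, then
\begin{equation}\label{st3}
\|L_{t,s}(e_0,0)\|_X\le C(t-s)^{-5/4}\|e_0\|\quad\text{for all }e_0\in X.
\end{equation}
\end{lemma}

\begin{proof}
The difference $e$ solves $e'+\Lambda e=\mathcal N'(y^*)e+R(t,e)+(0,v,0,0)$. The operators $\mathcal N'(y^*(t)):X\to\HH$ are uniformly bounded, and for small arguments
\[
R(t,0)=0,\qquad\|R(t,e_1)-R(t,e_2)\|_\HH\le C(\|e_1\|_X+\|e_2\|_X)\|e_1-e_2\|_X.
\]
We have $\|e^{-t\Lambda}\|_{\HH\to X}\le Ct^{-3/4}$. By the singular Gronwall lemma \cite[\S7.1]{He}, the linear problem with an additional forcing in $L^\infty(s,T;\HH)$ has a solution bounded in $C^0([s,T];X)$ by the norms of the data. The contraction principle gives existence and \eqref{st1}.

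The difference $S(e_0,v)-S(0,v)$ solves the linear problem with a forcing bounded by $Cr$ times its own norm. It is therefore $O(\|e_0\|_X)$, and \eqref{st2} follows.

For \eqref{st3}, test \eqref{lin} by $\psi$, $\alpha$, $\nu$ and $K\xi$. The only term that needs attention is $\chi_a\int_\Omega a^*\nabla\xi\cdot\nabla\alpha$, and it is absorbed if $K$ is large. Gronwall's lemma yields $\int_s^t\|e\|_\HH^2\le C\|e_0\|^2$. Thus $\|e(s')\|_\HH\le C(t-s)^{-1/2}\|e_0\|$ for some $s'$ in the first half of $(s,t)$. The singular Gronwall lemma then gives $\|e(t)\|_X\le C(t-s')^{-3/4}\|e(s')\|_\HH$.
\end{proof}

\step{Balance of mass}
Suppose that $\beta$ depends only on $t$, that is, $y^*$ is homogeneous or $h$ is affine. Define
\[
\MM_t(e):=e^{-\int_0^t\beta}\,\ov\psi,\qquad \mathcal R(\psi):=h(\ph^*+\psi)-h(\ph^*)-h'(\ph^*)\psi .
\]
Integrating \eqref{s1} over $\Omega$, we find for the nonlinear system
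\begin{equation}\label{mass}
\frac d{dt}\MM_t(e(t))=e^{-\int_0^t\beta}\ \ov{\mathcal R(\psi)} .
\end{equation}
Along solutions of \eqref{lin}, $\MM_t$ is conserved whatever the control is.

\section{An estimate for the adjoint system}\label{sec4}

In this section $y^*$ has finite order. We fix a compact interval $J\subset(0,T)$ and a ball $B\Subset\Omega$ such that
\begin{equation}\label{J}
\sigma^*\neq\chi_a\ \text{ on }\ov B\times J,\qquad\text{and}\qquad \beta(t)\not\equiv\ov\beta(t)\ \text{ for all $t\in J$ if }\kappa=1.
\end{equation}
If $\kappa=1$, let $\Pi$ be the identity. If $\kappa\ge2$, let $\Pi$ be the orthogonal projection in $H^4$ that subtracts the mean value from the first component; here and below $H^4$, without a domain, is the product of four copies of $H$. We fix $c_D>0$ and call $(s,\tau)$ \emph{admissible} if $\tau$ is sufficiently small, $[s,s+2\tau]\subset J$ and
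\begin{equation}\label{adm}
\bigl|D\cap\bigl(\Omega\times[s+\tfrac38\tau,s+\tfrac58\tau]\bigr)\bigr|\ge c_D\tau .
\end{equation}

The adjoint state $P=(p,z,q,r)$, paired with $(\psi,\alpha,\nu,\xi)$, solves
\begin{align}
&-\dt p+\Delta^2p=f\Delta p+\beta p+c_\ph q,\label{a1}\\
&-\dt z-\Delta z=\chi_a\nabla\sigma^*\cdot\nabla z+(1-2a^*)z+(\chi_a-\sigma^*)r,\label{a2}\\
&-\dt q-\Delta q=c_nq-\chi_\ph\Delta p,\label{a3}\\
&-\dt r-\Delta r=-(1+a^*)r+c_\sigma q-\chi_a\dive(a^*\nabla z)\label{a4}
\end{align}
in $\Omega\times(s,s+\tau)$, with Neumann conditions for $p,\Delta p,z,q,r$ and with $P(s+\tau)=P_1\in H^4$. For solutions of \eqref{lin},
\begin{equation}\label{dual}
(e(s+\tau),P_1)=(e(s),P(s))+\int_s^{s+\tau}\!\!\int_\Omega vz .
\end{equation}

\begin{proposition}\label{obs}
There are $C>0$ and $\theta\in(0,1)$ such that, for all admissible $(s,\tau)$ and all $P_1$,
\begin{equation}\label{interp}
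\|\Pi P(s)\|\le e^{C/\tau}\,\|P_1\|^{1-\theta}\,\|z\|^\theta_{L^1(D_{s,\tau})},\qquad D_{s,\tau}:=D\cap(\Omega\times(s,s+\tau)).
\end{equation}
\end{proposition}

\begin{proof}
We use the variable $\tht=(s+\tau-t)/\tau\in[0,1]$ and keep the names of the functions, so that $-\dt$ becomes $\tau^{-1}\partial_\tht$. By Lemma~\ref{ana}, for small $\tau$ the coefficients are holomorphic in $|\tht|<1$ and analytic on $\ov\Omega\times\{|\tht|<1\}$, with bounds independent of $s$ and $\tau$.

\step{First a priori estimate}
Consider the Faedo--Galerkin approximations built on the eigenfunctions of $A$. They solve linear ordinary differential equations with holomorphic coefficients. Along a ray $\tht=\varrho e^{i\phi}$ with $|\phi|\le\pi/4$, we test \eqref{a1}--\eqref{a4} by the conjugates of $p$, $Kz$, $q$ and $r$, multiply by $e^{i\phi}$ and take real parts. For large $K$, the function $\mathcal E=\|p\|^2+K\|z\|^2+\|q\|^2+\|r\|^2$ satisfies
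\begin{equation}\label{en}
\frac1\tau\frac{d\mathcal E}{d\varrho}+c\bigl(\|\Delta p\|^2+\|\nabla z\|^2+\|\nabla q\|^2+\|\nabla r\|^2\bigr)\le C\mathcal E .
\end{equation}
So the approximations are bounded by $C\|P_1\|$ in the sector, which contains the disc $|\tht-\frac12|<\frac13$. On smaller discs, Cauchy's estimate bounds $d\mathcal E/d\varrho$, and then \eqref{en} bounds the dissipation.

Passing to the limit, we see that $P$ is holomorphic near the closure of $\mathcal O:=\{|\tht-\frac12|<\frac14\}$, solves the system there, and satisfies
\begin{equation}\label{hol}
\|P(\tht)\|+\|\Delta p(\tht)\|\le C\tau^{-1/2}\|P_1\|\quad\text{for }\tht\in\mathcal O.
\end{equation}
Elliptic regularity, applied in the order $p,q,z,r$, shows that these functions and $w:=\Delta p$ are holomorphic with values in $H_2$.

\step{Second a priori estimate}
Write $\tht=\tht_1+i\tht_2$, let $(\zeta_1,\zeta_2)$ vary in the unit disc, and multiply $p,w,q,z,r$ by $\exp((\zeta_1+i\zeta_2)/\tau)$. The products, marked by a hat, are harmonic both in $\tht$ and in $\zeta$. Hence, on these functions,
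\[
\Delta=\DD:=\Delta+\Delta_\tht+\Delta_\zeta\qquad\text{and}\qquad\tau^{-1}\partial_\tht=\mathbb T:=\partial_{\tht_1}\partial_{\zeta_1}.
\]
The adjoint system becomes
\begin{align*}
\DD\hat p&=\hat w,\\
\DD\hat w+\mathbb T\hat p&=f\hat w+\beta\hat p+c_\ph\hat q,\\
(\DD-\mathbb T)\hat q&=-c_n\hat q+\chi_\ph\hat w,\\
(\DD-\mathbb T)\hat z&=-\chi_a\nabla\sigma^*\cdot\nabla\hat z-(1-2a^*)\hat z-(\chi_a-\sigma^*)\hat r,\\
(\DD-\mathbb T)\hat r-\chi_aa^*\Delta\hat z&=\chi_a\nabla a^*\cdot\nabla\hat z+(1+a^*)\hat r-c_\sigma\hat q .
\end{align*}
The coefficient matrix of $\Delta_\tht+\Delta_\zeta-\mathbb T$ is positive definite. So this system has the form \eqref{ell}, and the factor $1/\tau$ no longer appears in it. We apply Proposition~\ref{morrey}(b), use \eqref{hol}, and set $\zeta=0$. We obtain, for all $\gamma$,
\begin{equation}\label{anb}
|\partial_{x,\tht}^\gamma(p,w,q,z,r)|\le NC_0^{|\gamma|}|\gamma|!\quad\text{on }\CC,\qquad N:=e^{C/\tau}\|P_1\|,
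\end{equation}
with $C_0$ independent of $s$ and $\tau$.

\step{Propagation along the chain}
We may assume $N>0$. Let $\tilde D$ be the part of $\CC$ that corresponds to $D$. By \eqref{adm}, $|\tilde D|\ge c_D$. Put $\delta:=\|z\|_{L^1(\tilde D)}/N$, so that $\delta\le C$. Call a quantity \emph{small} if it is bounded by $C\tau^{-C}N\delta^\theta$ for some fixed $C$ and $\theta>0$. By \eqref{anb} and Proposition~\ref{vess}, if one of the five functions is small in $L^1$ of a subset of $\CC$ whose measure is bounded below, then it is small in $C^2(\CC)$. We use this fact four times.
\begin{enumerate}
\item The function $z$ is small in $C^2(\CC)$.
\item By \eqref{a2} and \eqref{J}, $r$ is small on $B\times[\frac38,\frac58]$, hence in $C^2(\CC)$.
\item By \eqref{a4} and $c_\sigma\ne0$, $q$ is small on $\CC$, hence in $C^2(\CC)$.
\item By \eqref{a3} and $\chi_\ph\neq0$, $w$ is small on $\CC$, hence in $C^2(\CC)$.
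\end{enumerate}
Since $\Delta p=w$ and $\dn p=0$, we have $\|p-\ov p\|\le C\|w\|$ and $\|\partial_\tht(p-\ov p)\|\le C\|\partial_\tht w\|$. These norms are thus small for $\tht\in[\frac38,\frac58]$. If $\kappa\ge2$, this shows that $\|\Pi P\|$ is small at $\tht=\frac12$.

\step{The mean value}
Let $\kappa=1$. By \eqref{a1}, $\tau^{-1}\partial_\tht p-\beta p=-\Delta w+fw+c_\ph q$ is small. Hence $\tau^{-1}\partial_\tht\ov p-\beta\,\ov p$ is small in $H$. Subtracting its mean value, we see that
\[
\|\beta-\ov\beta\|\,|\ov p|\quad\text{is small}.
\]
By \eqref{J} the first factor is bounded below. So $\|P\|$ is small at $\tht=\frac12$.

\step{Conclusion}
By \eqref{en} with $\phi=0$, the evolution from $\tht=\frac12$ to $\tht=1$ is bounded in $H^4$. If $\kappa\ge2$, it leaves $\ker\Pi$ invariant, because $(e^{-\int_0^t\beta},0,0,0)$ solves \eqref{a1}--\eqref{a4}. In both cases $\|\Pi P\|$ is small at $\tht=1$, that is, at $t=s$. This is \eqref{interp}.
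\end{proof}

\begin{lemma}\label{linstep}
For every $\ell\ge0$ there is $C_\ell$ with the following property. For all admissible $(s,\tau)$ and all $e_0\in X$, there is a control $v$ vanishing outside $D_{s,\tau}$ such that
\[
\|v\|_\infty\le e^{C_\ell/\tau}\|e_0\|_X,\qquad\|L_{s+2\tau,s}(\Pi e_0,v)\|_X\le e^{-\ell/\tau}\|e_0\|_X .
\]
\end{lemma}

\begin{proof}
Let $\eps\in(0,1)$. By \eqref{interp} and Young's inequality,
\[
|(\Pi e_0,P(s))|\le\|e_0\|\bigl(K_\eps\|z\|_{L^1(D_{s,\tau})}+\eps\|P_1\|\bigr),\qquad K_\eps:=e^{C/(\theta\tau)}\eps^{-(1-\theta)/\theta}.
\]
Apply the Hahn--Banach theorem in $L^1(D_{s,\tau})\times H^4$ to the functional $(z,P_1)\mapsto(\Pi e_0,P(s))$. It gives $v$ and $e_1$ with $\|v\|_\infty\le K_\eps\|e_0\|$ and $\|e_1\|\le\eps\|e_0\|$ such that
\[
(\Pi e_0,P(s))=-\int_{D_{s,\tau}}vz+(e_1,P_1)\quad\text{for all }P_1.
\]
By \eqref{dual}, $L_{s+\tau,s}(\Pi e_0,v)=e_1$. We apply \eqref{st3} on $[s+\tau,s+2\tau]$ and choose $\eps=e^{-(\ell+C)/\tau}$ with $C$ large.
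\end{proof}

\section{Heterogeneous trajectories}\label{sec5}

Both cases of Theorem~\ref{thm1} use the same sequences. Given $C'>0$ and $k\ge1$, choose $\rho\in(0,1)$ with $\rho/(1-\rho)\ge kC'$. For $\tau_0,\eta_0>0$ set
\begin{equation}\label{seq}
\tau_j:=\rho^j\tau_0,\qquad\eta_{j+1}:=e^{-1/\tau_j}\eta_j .
\end{equation}
Since $\sum_{i<j}1/\tau_i=\frac\rho{1-\rho}(1/\tau_j-1/\tau_0)$, we have
\begin{equation}\label{key}
e^{C'/\tau_j}\,\eta_j^{1/k}\le e^{C'/\tau_0}\,\eta_0^{1/k}\quad\text{for all }j\ge0.
\end{equation}
We now prove Theorem~\ref{thm1} for $\kappa=1$.

\step{Choice of the final time}
The functions $\|\sigma^*(t)-\chi_a\|^2$ and $\|\beta(t)-\ov\beta(t)\|^2$ are analytic on $(0,T)$. The first is not identically zero, since $\sigma^*\equiv\chi_a$ in \eqref{s4} would give $\chi_a=1$. Neither is the second: for some $t$ the range of $\ph^*(t)$ is a nondegenerate interval, and $h'$ is not constant on it. So both functions have isolated zeros.

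Let $E$ be the set of times at which the section of $D$ has measure at least $|D|/(2T)$. Then $|E|>0$, and we choose a density point $t_*\in(0,T)$ of $E$ that is not one of these zeros. There are an interval $J$, containing $t_*$ in its interior, and a ball $B$ that satisfy \eqref{J}. We take $c_D=|D|/(16T)$.

\step{One step}
Let $(s,\tau)$ be admissible and $\|e(s)\|_X\le\eta$. We use the control of Lemma~\ref{linstep} with $\ell=2$. By \eqref{st1}, there is a constant $C_*$ such that, if $e^{C_*/\tau}\eta\le1$, then
\[
\|v\|_\infty\le e^{C_*/\tau}\eta,\qquad\|e(s+2\tau)\|_X\le e^{-2/\tau}\eta+e^{C_*/\tau}\eta^2 .
\]
Put $C':=C_*+2$. Then
\begin{equation}\label{one}
e^{C'/\tau}\eta\le1\quad\Longrightarrow\quad\|e(s+2\tau)\|_X\le2e^{-2/\tau}\eta\le e^{-1/\tau}\eta .
\end{equation}

\step{Iteration}
Choose $\rho$ for this $C'$ and $k=1$, and set $t_j:=t_*-2\tau_j/(1-\rho)$. Then $t_{j+1}=t_j+2\tau_j$ and $t_j\nearrow t_*$. As $t_*$ is a density point, we can fix $\tau_0$ so small that $|(t_j,t_*)\setminus E|\le\tau_j/8$ for all $j$, and that all pairs $(t_j,\tau_j)$ are admissible.

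We take $v=0$ on $(0,t_0)$. By \eqref{st1}, $\|e(t_0)\|_X\le\eta_0:=C\|y_0-y^*(0)\|_X$. If $e^{C'/\tau_0}\eta_0\le1$, then \eqref{key} and \eqref{one} give inductively
\[
\|e(t_j)\|_X\le\eta_j,\qquad|v|\le e^{C'/\tau_0}\eta_0\ \text{ a.e.\ in }\Omega\times(t_j,t_{j+1}).
\]
Finally we take $v=0$ on $(t_*,T)$. This control satisfies \eqref{cost}. For small $\delta$, Lemma~\ref{stab} shows that the solution exists and is continuous on $[0,T]$. Thus $e(t_*)=\lim e(t_j)=0$, and $e(T)=0$ by uniqueness.\qed

\section{Homogeneous trajectories}\label{sec6}

Let $k:=\kappa\ge2$ be finite, and let $D=\omega\times(0,T)$. The linearized system now conserves the mass, which must be moved by the nonlinearity.

There are a sign $\iota\in\{\pm1\}$ and compact intervals $J_-,J_+\subset(0,T)$, with $J_-$ preceding $J_+$, such that one of the following holds:
\begin{itemize}
\item $k=2$, and $\pm\iota\,h''(\ph^*(t))>0$ on $J_\pm$;
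\item $k$ is odd, $\ph^*$ is constant, and $\iota=1$.
\end{itemize}
By \eqref{s4}, the set $\{\sigma^*=\chi_a\}$ has empty interior. After shrinking $J_\pm$, we therefore find balls $B_\pm\Subset\omega$ with $\sigma^*\ne\chi_a$ on $\ov{B_\pm}\times J_\pm$.

\begin{lemma}\label{shift}
There is $C$ such that, for $[s,s+\tau]\subset J_\pm$ and $0\le m_0\le e^{-C/\tau}$, there is a control $v$ vanishing outside $B_\pm\times(s,s+\tau)$ for which $e_1:=S_{s+\tau,s}(0,v)$ satisfies
\[
\|v\|_\infty\le e^{C/\tau}m_0^{1/k},\qquad\|e_1\|_X\le e^{C/\tau}m_0,\qquad|\MM_{s+\tau}(e_1)\mp\iota m_0|\le e^{C/\tau}m_0^{1+1/k}.
\]
\end{lemma}

\begin{proof}
We write $B=B_\pm$, prescribe the tumor, and solve the system backwards along the chain.

\step{The tumor}
Choose $b,b_0\in C_c^\infty(B)$, radial about the center of $B$, with
\[
\ov b=0,\qquad\ov{b^k}>0,\qquad\ov{b_0}=1,
\]
and a nonnegative $\Theta\in C_c^\infty(0,1)$, $\Theta\not\equiv0$. For small $\lambda\in\R$ put
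\[
\psi(x,t):=\lambda\,\Theta\Bigl(\frac{t-s}\tau\Bigr)b(x)+M(t)\,b_0(x),
\]
where $M$ solves the ordinary differential equation
\[
M'=\beta M+\ov{\mathcal R(\psi)},\qquad M(s)=0.
\]
On $J_\pm$ we have $\mathcal R(\psi)=h^{(k)}(\ph^*)\psi^k/k!+O(|\psi|^{k+1})$. It follows that $|M|\le C\tau|\lambda|^k$ and, since $2k-1\ge k+1$,
\begin{equation}\label{gain}
e^{-\int_0^{s+\tau}\beta}M(s+\tau)=c_{s,\tau}\lambda^k+O(|\lambda|^{k+1}),
\end{equation}
where
\[
c_{s,\tau}:=\frac{\ov{b^k}}{k!}\int_s^{s+\tau}e^{-\int_0^t\beta}\,h^{(k)}(\ph^*(t))\,\Theta\Bigl(\frac{t-s}\tau\Bigr)^kdt .
\]
Note that $|c_{s,\tau}|\ge c\tau$, and that $c_{s,\tau}$ has the sign of $h^{(k)}(\ph^*)$. In both of our cases we can thus solve $c_{s,\tau}\lambda^k=\pm\iota m_0$, with $|\lambda|\le C(m_0/\tau)^{1/k}$.

\step{The other components}
The function $\dt\psi-g(\ph^*+\psi)+g(\ph^*)$ is radial and compactly supported in $B$. By the equation for $M$, it has zero mean value. Integrating in the radial variable, we write it as $\Delta\varpi$ with $\varpi$ smooth and compactly supported in $B$. We define successively
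\begin{align*}
\nu&:=\chi_\ph^{-1}\bigl(-\Delta\psi+F'(\ph^*+\psi)-F'(\ph^*)-\varpi\bigr),\\
\xi&:=c_\sigma^{-1}\bigl(\dt\nu-\Delta\nu-c_\ph\psi-c_n\nu\bigr),\\
\alpha&:=\frac{\dt\xi-\Delta\xi+(1+a^*)\xi}{\chi_a-\sigma^*-\xi},\\
v&:=\dt\alpha-\Delta\alpha+\chi_a\dive\bigl(\alpha\nabla\sigma^*+(a^*+\alpha)\nabla\xi\bigr)-(1-2a^*)\alpha+\alpha^2 .
\end{align*}
These formulas involve at most four time derivatives of $\psi$. If $\tau^{-4}|\lambda|$ is small, which holds when $C$ is large, the denominator is bounded away from zero on $B$ and $\|v\|_\infty\le C\tau^{-4}|\lambda|$. All four functions are compactly supported in $B$ and are extended by zero.

By construction, $y^*+(\psi,\alpha,\nu,\xi)$ solves \eqref{s1}--\eqref{s5} with dose $u^*+v$. The perturbation vanishes near $t=s$. Near $t=s+\tau$ we have $\psi=Mb_0$, and each derivative of $M$ is $O(|\lambda|^k)$ there. Hence $\|e_1\|_X\le C|\lambda|^k$. Together with \eqref{gain}, this proves the lemma.
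\end{proof}

When $k=2$, the mass can be moved in only one direction on $J_+$. We therefore first push it to the opposite side on $J_-$, and then keep it on that side while it tends to zero. For a constant $K_*$ to be chosen, we say that $e$ is \emph{$\eta$-prepared} at time $t$ if
\begin{equation}\label{prep}
-3\eta\le\iota\MM_t(e(t))\le-\eta,\qquad\|e(t)\|_X\le K_*\eta .
\end{equation}

\step{Preparation}
Let $\eta_0:=K_0\|y_0-y^*(0)\|_X$. Fix an interval of length at most one in $J_-$. On it we apply the control of Lemma~\ref{shift} with $m_0=2\eta_0$, and before and after it we take $v=0$. By \eqref{st1}, \eqref{st2} and the conservation of $\MM$ for \eqref{lin}, we have for all $t\in J_+$
\[
\|e(t)\|_X\le C\eta_0,\qquad|\iota\MM_t(e(t))+2\eta_0|\le C\eta_0/K_0+C\eta_0^{1+1/k},
\]
where $C$ does not depend on $K_0\ge1$. We fix $K_0$ large. Then, for small $\eta_0$ and large $K_*$, the solution is $\eta_0$-prepared at every $t\in J_+$. The control used is $O(\eta_0^{1/k})$.

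Next, by \eqref{st1} there is $K_1$ such that
\begin{equation}\label{K1}
\|L_{t,s}(e-\Pi e,0)\|_X\le K_1|\MM_s(e)|\quad\text{for all $s\le t$ and }e\in X.
\end{equation}
We fix $K_*$ as above with $K_*\ge2+3K_1$. The constants below may depend on $K_*$.

\step{One step}
We apply Section~\ref{sec4} with $J=J_+$, $B=B_+$ and $c_D=|\omega|/4$, so that \eqref{adm} always holds. Let $[s,s+3\tau]\subset J_+$ with $\tau$ small, and let $e$ be $\eta$-prepared at time $s$. Set $\eta':=e^{-1/\tau}\eta$. We assume
\begin{equation}\label{smallh}
e^{C'/\tau}\eta^{1/k}\le1,
\end{equation}
with a large constant $C'$ that is fixed at the end of this step.

On $(s,s+\tau)$ we use the control of Lemma~\ref{shift} with
\[
m_0:=-\iota\MM_s(e(s))-2\eta'\in[0,3\eta].
\]
By \eqref{st2}, the state $e':=e(s+\tau)$ satisfies, for some constant $C_1'$,
\begin{equation}\label{mid}
\|e'\|_X\le e^{C_1'/\tau}\eta,\qquad|\iota\MM_{s+\tau}(e')+2\eta'|\le e^{C_1'/\tau}\eta^{1+1/k}.
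\end{equation}
On $(s+\tau,s+3\tau)$ we use the control $v'$ of Lemma~\ref{linstep} for the datum $e'$ and $\ell=C_1'+1$. By \eqref{st1}, for some constant $C_2'\ge C_1'$,
\[
e(s+3\tau)=L_{s+3\tau,s+\tau}(\Pi e',v')+L_{s+3\tau,s+\tau}(e'-\Pi e',0)+e'',
\]
\[
\|e''\|_X+|\MM_{s+3\tau}(e'')|\le e^{C_2'/\tau}\eta^2 .
\]
The first term has norm at most $\eta'$, and its mass is zero. The second has mass $\MM_{s+\tau}(e')$ and is estimated by \eqref{K1}.

We choose $C'\ge C_2'+2$, and so large that \eqref{smallh} implies the smallness conditions of Lemmas~\ref{stab} and~\ref{shift} and that both controls are bounded by $e^{C'/\tau}\eta^{1/k}$. Then the mass error in \eqref{mid} and the bound for $e''$ are each at most $e^{-2/\tau}\eta\le\eta'/2$. Therefore
\[
|\iota\MM_{s+3\tau}(e(s+3\tau))+2\eta'|\le\eta',\qquad\|e(s+3\tau)\|_X\le(2+3K_1)\eta'.
\]
In other words, $e$ is $\eta'$-prepared at time $s+3\tau$.

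\step{Conclusion}
Take the sequences \eqref{seq} for these $C'$ and $k$. Let $t_0=\min J_+$ and $t_{j+1}=t_j+3\tau_j$, with $\tau_0$ so small that the previous step applies and $t_*:=\lim t_j\in J_+$. If $e^{C'/\tau_0}\eta_0^{1/k}\le1$, then \eqref{key} gives \eqref{smallh} at every step. So $e$ is $\eta_j$-prepared at time $t_j$ for all $j$, and the controls are bounded by $e^{C'/\tau_0}\eta_0^{1/k}$. As in Section~\ref{sec5}, we get $e(t_*)=0$, and we continue with $v=0$. The proof of Theorem~\ref{thm1} is complete.\qed

\section{Necessary conditions for controllability}\label{sec7}

We prove Theorem~\ref{thm2}. In all the cases concerned, $\beta$ depends only on $t$. Let $\iota\in\{\pm1\}$ and $\eta>0$, and suppose that $v$ steers $y^*(0)+(\iota\eta,0,0,0)$ to $y^*$. By \eqref{mass},
\begin{equation}\label{bal}
0=\eta+\int_0^Te^{-\int_0^t\beta}\ \iota\,\ov{\mathcal R(\psi)}\,dt .
\end{equation}
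If $r:=\eta+\|v\|_\infty$ is small, then $\|\psi\|_\infty\le Cr$ by \eqref{st1}.

\step{Optimality of the exponent}
Let $2\le\kappa<\infty$ and $\iota=1$. We may assume that $r$ is small, since otherwise there is nothing to prove. We have $|\mathcal R(\psi)|\le C|\psi|^\kappa$, and \eqref{bal} gives $\eta\le C(\eta+\|v\|_\infty)^\kappa$. For small $\eta$ this is (ii).

\step{Affine proliferation and constant tumors}
If $h$ is affine, then $\mathcal R=0$ and \eqref{bal} is impossible. Suppose next that $\ph^*$ is constant and that the first nonzero derivative $h^{(k)}(\ph^*)$, $k\ge2$, has even order. Let $\iota$ be its sign. Then $\iota\mathcal R(\psi)\ge0$ for small $r$, which again contradicts \eqref{bal}.

\step{Homogeneous nonconstant tumors}
In the remaining case of (i), $c_*:=\min_{[0,T]}|(\ph^*)'|>0$, and there is a sign $\iota$ such that $\iota h''\ge0$ on the interval $\ph^*([0,T])$. An endpoint of this interval may be an inflection point, so a bound on $\psi$ is not enough. We claim that, for small $r$,
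\begin{equation}\label{lip}
\|\dt\psi\|_\infty\le Cr .
\end{equation}

By \eqref{st1} and maximal regularity, $\|e\|_{H^1(0,T;\HH)}\le Cr$. We differentiate in time the equations for $\nu$ and $\psi$. The function $\dt\nu$ solves the Neumann heat equation with source $c_\ph\dt\psi+c_n\dt\nu+c_\sigma\dt\xi$ and constant initial value $c_\ph\iota\eta$. Hence $\|\dt\nu\|_{L^2(0,T;H_2)}\le Cr$. The function $\pi:=\dt\psi$ solves
\begin{align*}
\dt\pi+\Delta^2\pi={}&\Delta\bigl(F''(\ph)\pi+(F''(\ph)-F''(\ph^*))(\ph^*)'\bigr)-\chi_\ph\Delta\dt\nu\\
&+g'(\ph)\pi+(g'(\ph)-g'(\ph^*))(\ph^*)',
\end{align*}
with the constant initial value $g(\ph^*(0)+\iota\eta)-g(\ph^*(0))=O(\eta)$. These two linear problems have at most one solution in $L^2(Q)$, as testing the homogeneous equations by $A^{-1}\dt\nu$ and $A^{-2}\pi$ shows. So $\dt\nu$ and $\pi$ coincide with their strong solutions.

Since $\ph$ is bounded in the algebra $H^2(\Omega)$, the right-hand side of the equation for $\pi$ is bounded in $H$ by $C(\|\pi\|_{H_2}+\|\psi\|_{H_2}+\|\dt\nu\|_{H_2})$. Testing by $A^2\pi$ and applying Gronwall's lemma, we obtain $\|\pi\|_{L^\infty(0,T;H_2)}\le Cr$. This proves \eqref{lip}.

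Now let $Cr\le c_*/2$. Since $\psi(0)=\iota\eta$ and $\psi(T)=0$,
\[
|\psi(x,t)|\le\min\Bigl\{\eta+\frac{c_*}2\,t,\ \frac{c_*}2\,(T-t)\Bigr\}.
\]
The distance of $\ph^*(t)$ from the endpoints of $\ph^*([0,T])$ is at least $c_*\min\{t,T-t\}$. For $t\ge2\eta/c_*$, the value $\ph^*+\psi$ therefore lies in that interval, and $\iota\mathcal R(\psi)\ge0$. For $t\le2\eta/c_*$, we have $|\psi|\le2\eta$ and $|\mathcal R(\psi)|\le C\eta^2$. Thus \eqref{bal} gives $0\ge\eta-C\eta^2$, which is false for small $\eta$. This proves (i).\qed

\begin{remark}
If $h$ is convex or concave on all of $I$ and $y^*$ is homogeneous, then $\iota\mathcal R\ge0$ everywhere for one sign $\iota$. In that case \eqref{bal} excludes controls of any size.
\end{remark}

\end{document}
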